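\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

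\begin{document}

\title[Roots and deformations of lattices]{Roots and deformations of
  lattices \\ in solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider a Zariski-dense lattice $\Gamma$ in a simply connected,
  solvable Lie group $G$ whose maximal nilpotent normal subgroup is
  connected. Baues and Klopsch proved that the number of lattice
  embeddings of $\Gamma$ into $G$, up to automorphisms of $G$, is
  finite and bounded in terms of $\dim G$. We give a short proof which
  uses only basic Lie theory and Mal'tsev's results on lattices in
  nilpotent groups. It produces the explicit bound $r!$, where
  $r \leq \dim [G,G]$ is the number of non-zero roots of~$G$.
\end{abstract}

\maketitle

\section{Introduction}

One calls a lattice $\Gamma$ in a Lie group $G$ \emph{rigid} if each
isomorphism from $\Gamma$ onto a lattice of $G$ is the restriction of
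an automorphism of~$G$. Suppose that $G$ is simply connected and
solvable. Rigidity was established by Mal'tsev~\cite{Ma51} for
nilpotent $G$, and by Sait\^o~\cite{Sa57b} when all the operators
$\Ad(g)$ have real eigenvalues. In general it fails, as the examples in
Starkov's paper~\cite{St94} show. For Zariski-dense lattices,
Witte~\cite{Wi95} proved that an extension still exists if one allows a
twist by a compact torus.

Baues and Klopsch~\cite{BaKl13} measure the failure of rigidity by the
\emph{deformation space}
$$
\cD(\Gamma,G) = \Aut(G) \backslash \cX(\Gamma,G).
$$
Here $\cX(\Gamma,G)$ is the set of injective homomorphisms
$\Gamma \to G$ whose image is a lattice, topologised by pointwise
convergence, and $\Aut(G)$ acts by composition. They call $G$
\emph{unipotently connected} when its maximal nilpotent normal subgroup
is connected. Their main theorem says that, for Zariski-dense lattices
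in such groups, $\cD(\Gamma,G)$ is finite of size bounded in terms of
$\dim G$. The aim of this note is an elementary proof of that theorem.

\subsection*{Finiteness of the deformation space}
By Lie's theorem, $\Ad(G)$ is upper triangular in a suitable basis of
the complexified Lie algebra of~$G$. As $G$ is simply connected, each
diagonal entry has the form $g \mapsto e^{\lambda(g)}$ for a unique
continuous homomorphism $\lambda \colon G \to (\C,+)$. These $\lambda$
are the \emph{roots} of~$G$. We write $R$ for the set of roots and $r$
for the number of non-zero roots, so that $r \leq \dim [G,G]$. We prove
\cite[Theorem~A]{BaKl13} in the following explicit form.

\begin{thmABC} \label{thm:A}
  Suppose that the simply connected, solvable Lie group $G$ is
  unipotently connected, and that $\Gamma$ is a Zariski-dense lattice
  in~$G$. Then
  $$
  \lvert \cD(\Gamma,G) \rvert \leq r! \leq (\dim G)! \, .
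  $$
\end{thmABC}

The proof in \cite{BaKl13} takes place in Mostow's algebraic
hull~\cite{Mo70}. It parametrises a class of Lie subgroups of the hull
and strengthens Mostow's theorem on lattices and the nilradical. The
bound then comes from the rigidity of algebraic tori and Minkowski's
theorem on finite subgroups of $\GL_n(\Z)$. None of these tools is used
here. The only results on lattices that enter our proof concern
nilpotent groups; they are stated as (M1) and (M2) below.

\subsection*{Roots as a complete invariant}
For $\phi \in \cX(\Gamma,G)$ put
$$
R_\phi = \{ \lambda \circ \phi \mid \lambda \in R \}
\subseteq \Hom(\Gamma,\C).
$$
Theorem~\ref{thm:A} rests on the next result, in which $G$ need not be
unipotently connected.

\begin{thmABC} \label{thm:B}
  For a Zariski-dense lattice $\Gamma$ in a simply connected, solvable
  Lie group $G$, two embeddings $\phi,\psi \in \cX(\Gamma,G)$ lie in
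  the same $\Aut(G)$-orbit if and only if $R_\phi = R_\psi$.
\end{thmABC}

The idea is as follows. The exponential map of $G$ may be neither
injective nor surjective. However, Zariski-denseness lets us generate
$\Gamma$, modulo $\Gamma \cap [G,G]$, by elements
$\gamma_1,\ldots,\gamma_d$ which have unique logarithms in every
lattice embedding. The automorphism carrying $\phi$ to $\psi$ is then
prescribed on $[G,G]$ by Mal'tsev's theorem, and in the remaining
directions by $\log \phi(\gamma_k) \mapsto \log \psi(\gamma_k)$.
Theorem~\ref{thm:A} follows because a lattice embedding can only
permute the characters $e^\lambda \vert_\Gamma$, and for unipotently
connected $G$ this permutation determines $R_\phi$.

We also recover two further results of Baues and Klopsch; see
\cite[Sections~8.4 and~9]{BaKl13}. In particular, the finite space in
Theorem~\ref{thm:A} is Hausdorff.

\begin{corABC} \label{cor:C}
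  In the situation of Theorem~\ref{thm:B}, the space $\cD(\Gamma,G)$ is
  discrete and at most countable.
\end{corABC}

\subsection*{Earlier work}
The division of the proof into an extension step and a count of the
possible effects on the diagonal part of $\Ad(G)$ is already present
in~\cite{BaKl13}. Related extension results appear in
\cite{St94,Wi95}, and Witte's account~\cite{Wi02} derives such results
from the existence of syndetic hulls. For groups with bijective
exponential map the extension problem was studied by
Sait\^o~\cite{Sa57b} and Gorbatsevich~\cite{Go71}, and in that setting
the use of unique logarithms is familiar; see, for example,
\cite[Section~2]{Un13}. Our Lemma~\ref{lem:log} is a pointwise version
of the classical criterion of Dixmier~\cite{Di57} and
Sait\^o~\cite{Sa57a}. Proposition~\ref{pro:derived}(1) is known
\cite[Lemma~3.8]{BaKl13}, and we begin its proof with an argument found
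in \cite[Section~3]{Un13}, which builds on Witte's work. What this note
adds is that a well-chosen generating set makes logarithms available in
an arbitrary $G$, and the proof and bound that result.

\medskip

\noindent\textit{Organisation.}
Section~\ref{sec:examples} illustrates the role of the roots and is not
needed later. Section~\ref{sec:roots} treats roots and logarithms, and
Section~\ref{sec:lattices} draws the consequences of
Zariski-denseness. The results above are proved in
Section~\ref{sec:proofs}.

\medskip

\noindent\textit{Notation and terminology.}
From now on $G \neq 1$ is a simply connected, solvable real Lie group
with Lie algebra~$\fg$. We put $G' = [G,G]$, $\fg' = [\fg,\fg]$ and
$d = \dim G/G'$. Homomorphisms of Lie groups are continuous. We use
freely the following standard facts; see \cite[Chapter~3]{Va84}.
Connected Lie subgroups of $G$ are closed and simply connected, and
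quotients by connected normal subgroups are simply connected. The group
$G'$ is nilpotent, and $G/G' \cong \R^d$ with $d \geq 1$.

Lattices in solvable Lie groups are the discrete cocompact subgroups.
A lattice $\Gamma$ is \emph{Zariski-dense} in $G$ if every polynomial
function on $\operatorname{End}(\fg)$ that vanishes on $\Ad(\Gamma)$
vanishes on $\Ad(G)$.

For simply connected, nilpotent Lie groups $N$ and $N_1$ we need two
results of Mal'tsev \cite{Ma51}; see
\cite[Proposition~2.5 and Theorem~2.11]{Ra72}.
\begin{itemize}
\item[(M1)] For each discrete subgroup $\Lambda$ of $N$ there is a
  smallest connected closed subgroup containing $\Lambda$, and
  $\Lambda$ is a lattice in it.
\item[(M2)] Each homomorphism from a lattice of $N$ to $N_1$ has a
  unique extension to a homomorphism $N \to N_1$. Hence an isomorphism
  between lattices of $N$ and $N_1$ extends to an isomorphism
  $N \to N_1$.
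\end{itemize}

%%%%%

\section{Two examples} \label{sec:examples}

Both examples are taken from \cite[Section~2]{BaKl13} and go back to
Auslander, Milovanov and Starkov. For a real $4 \times 4$ matrix $B$
with $e^B \in \GL_4(\Z)$, let $G_B = \R^4 \rtimes \R$, where $t \in \R$
acts as $e^{tB}$. This group contains the lattice $\Z^4 \rtimes \Z$.
Its roots are $0$ and the maps $(v,t) \mapsto zt$, where $z$ is an
eigenvalue of~$B$.

\begin{exm}
  Take a matrix in $\GL_4(\Z)$ with eigenvalues $e^{\pm s}$ and
  $e^{\pm 2\pi i \theta}$, where $s>0$ and $\theta \in (0,1/2)$ is
  irrational. For each integer $k \geq 1$ it has a real logarithm $B_k$
  with eigenvalues $\pm s$ and $\pm 2\pi i(\theta+k)$. The groups
  $G_{B_k}$ are unipotently connected and share a Zariski-dense
  lattice~$\Delta$. Distributing the factors of $\Delta^n$ over those
  of $G_{B_1} \times \cdots \times G_{B_n}$ gives $n!$ embeddings
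  $\phi$ with distinct sets~$R_\phi$. Here $r = 4n$, so no bound
  exponential in $r$ is possible in Theorem~\ref{thm:A}.
\end{exm}

\begin{exm}
  Take $e^B$ block diagonal, with two equal blocks in $\GL_2(\Z)$ of
  eigenvalues $e^{\pm s}$, $s>0$, and choose $B$ with eigenvalues
  $s \pm 2\pi i$, $-s$, $-s$. Then $G_B$ is unipotently connected, but
  the deformation space of $\Z^4 \rtimes \Z$ is uncountable
  \cite[Example~2.2]{BaKl13}. Two distinct roots have the same
  exponential on this lattice. Lemma~\ref{lem:basis} shows that
  Zariski-denseness excludes such a coincidence.
\end{exm}

%%%%%

\section{Roots and logarithms} \label{sec:roots}

\subsection{Roots}
The characters $e^\lambda$, $\lambda \in R$, are the composition
factors of the $G$-module $\fg_\C$. By the Jordan--H\"older theorem,
$R$ is independent of the chosen basis and is permuted by $\Aut(G)$.
All roots vanish on~$G'$. Since $G$ acts trivially on
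$\fg/\fg' \neq 0$, we have $0 \in R$ and $r \leq \dim G'$.
Differentiating $\Ad(\exp tX)$ at $t=0$ shows that, for $X \in \fg$,
\begin{equation} \label{equ:spec}
  \text{the eigenvalues of $\ad X$ are the numbers $\lambda(\exp X)$,
  $\lambda \in R$.}
\end{equation}
Unipotent connectedness is used only through the following lemma.

\begin{lem} \label{lem:uc}
  Let $G$ be unipotently connected and $g \in G$. If
  $e^{\lambda(g)} = 1$ for all $\lambda \in R$, then $\lambda(g) = 0$
  for all $\lambda \in R$.
\end{lem}

\begin{proof}
  The normal subgroup $U = \bigcap_{\lambda \in R} \ker e^\lambda$ is a
  central extension of the unitriangular group $\Ad(U)$, hence
  nilpotent. So $g$ lies in the maximal nilpotent normal subgroup $N$
  of $G$, which is closed. The Lie algebra of $N$ is a nilpotent ideal,
  so $\ad X$ is nilpotent for each of its elements~$X$. As $N$ is
  connected, \eqref{equ:spec} shows that all roots vanish on~$N$.
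\end{proof}

\subsection{Logarithms}

\begin{dfn}
  An element $g \in G$ is \emph{generic} if the numbers
  $e^{\lambda(g)}$, $\lambda \in R$, are pairwise distinct, that is, if
  $\Ad(g)$ has $r+1$ distinct eigenvalues.
\end{dfn}

\begin{lem} \label{lem:log}
  If $g \in G$ is generic, then there is exactly one $X \in \fg$ with
  $\exp X = g$. We denote it by $\log g$.
\end{lem}

\begin{proof}
  We use induction on $\dim G$, the abelian case being clear. If $G$ is
  not abelian, let $\fa \subseteq \fg'$ be the last non-zero term of
  the derived series of $\fg$, and let $A = \exp \fa$ be the
  corresponding normal vector subgroup. Roots of $G/A$ pull back to
  roots of $G$, so $gA$ is generic and has a unique logarithm
  $X + \fa$ in $\fg/\fa$. Thus $g \in \exp(X) A$, and every logarithm
  of $g$ lies in $X + \fa$.

  For $W \in \fa$, the curve $t \mapsto \exp(-tX)\exp(t(X+W))$ has
  right logarithmic derivative $e^{-t \ad X} W \in \fa$. Since $A$ is
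  abelian, integration gives
  $$
  \exp(X+W) = \exp(X) \exp(JW), \qquad \text{where }
  J = \int_0^1 e^{-t \ad X} \vert_{\fa} \, dt .
  $$
  By \eqref{equ:spec}, each eigenvalue of $J$ equals
  $\int_0^1 e^{-tz}\,dt$ with $z = \lambda(\exp X) = \lambda(g)$ for
  some $\lambda \in R$. This integral vanishes only for
  $z \in 2\pi i \Z \setminus \{0\}$, which is impossible because $g$ is
  generic and $0 \in R$. Hence $J$ is invertible, and exactly one
  $W \in \fa$ satisfies $\exp(X+W) = g$.
\end{proof}

\begin{lem} \label{lem:linear}
  Let $S$ and $T$ be endomorphisms of finite-dimensional real vector
  spaces $V$ and~$W$. Suppose that $z \mapsto e^z$ is injective on the
  union of their spectra. If a linear map $L \colon V \to W$ satisfies
  $L e^S = e^T L$, then $LS = TL$.
\end{lem}

\begin{proof}
  Complexify, and let $z$ be an eigenvalue of~$S$. The generalised
  $z$-eigenspaces $V_z$ of $S$ and $W_z$ of $T$ are, by hypothesis,
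  also the generalised $e^z$-eigenspaces of $e^S$ and~$e^T$. Hence
  $L(V_z) \subseteq W_z$. On $V_z$ we have $S = z + \log(e^{-z}e^S)$,
  where the logarithmic series terminates, and the same formula holds
  for $T$ on~$W_z$. Therefore $LS = TL$ on each~$V_z$.
\end{proof}

%%%%%

\section{Zariski-dense lattices} \label{sec:lattices}

For the rest of the paper, $\Gamma$ is a Zariski-dense lattice in $G$
and $\Gamma_0 = \Gamma \cap G'$. We do not assume that the images of
the embeddings in $\cX(\Gamma,G)$ are Zariski-dense.

\begin{pro} \label{pro:derived}
  The following hold.
  \begin{enumerate}
  \item $\Gamma_0$ is a lattice in $G'$, and $\Gamma/\Gamma_0$ is a
    lattice in $G/G' \cong \R^d$.
  \item For each $\phi \in \cX(\Gamma,G)$, the restriction
    $\phi \vert_{\Gamma_0}$ extends to an automorphism $\alpha_\phi$
    of~$G'$.
  \end{enumerate}
\end{pro}

\begin{proof}
  (1) Let $K$ be the smallest connected closed subgroup of $G'$
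  containing $[\Gamma,\Gamma]$. Then $\Ad(\Gamma)$ preserves the Lie
  algebra $\fk$ of $K$ and induces commuting operators on $\fg/\fk$. By
  Zariski-denseness, so does $\Ad(G)$. Hence $K$ is normal and $G/K$ is
  nilpotent of class at most~$2$. Its commutator map therefore induces
  a bilinear map of vector groups $G/G' \times G/G' \to G'/K$. This map
  vanishes on pairs from the image of $\Gamma$, which is cocompact and
  so spans $G/G'$. Thus $G/K$ is abelian and $K = G'$.

  By (M1), $[\Gamma,\Gamma]$ is a lattice in~$G'$. Hence so is
  $\Gamma_0$, and $[\Gamma,\Gamma]$ has finite index in it. Writing
  $G' = \Gamma_0 C$ with $C$ compact, we see that
  $\Gamma G' = \Gamma C$ is closed. The image of $\Gamma$ in $G/G'$ is
  thus closed, countable and cocompact, hence a lattice.

  (2) Since $\phi([\Gamma,\Gamma]) \subseteq G'$ and $G/G'$ is
  torsion-free, we have $\phi(\Gamma_0) \subseteq G'$. By (M1),
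  $\phi(\Gamma_0)$ is a lattice in a connected closed subgroup $H$
  of~$G'$. By (M2), $\phi \vert_{\Gamma_0}$ extends to an isomorphism
  $G' \to H$, and $H = G'$ by dimension.
\end{proof}

\begin{cor} \label{cor:permute}
  For each $\phi \in \cX(\Gamma,G)$ we have
  $$
  \{ e^{\lambda \circ \phi} \mid \lambda \in R \}
  = \{ e^{\lambda} \vert_\Gamma \mid \lambda \in R \}.
  $$
  In particular, if $\gamma \in \Gamma$ is generic, then so is
  $\phi(\gamma)$.
\end{cor}

\begin{proof}
  For $\gamma \in \Gamma$, the identity
  $\alpha_\phi(\gamma x \gamma^{-1}) =
  \phi(\gamma) \alpha_\phi(x) \phi(\gamma)^{-1}$
  holds for $x \in \Gamma_0$, hence for all $x \in G'$ by (M2). So the
  representations $\Ad \vert_\Gamma$ and $\Ad \circ \phi$ of $\Gamma$
  are isomorphic on~$\fg'$. Both are trivial on $\fg/\fg'$. They
  therefore have the same composition factors on~$\fg_\C$.
\end{proof}

\begin{lem} \label{lem:basis}
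  There are generic elements $\gamma_1,\ldots,\gamma_d \in \Gamma$
  whose images form a basis of $\Gamma/\Gamma_0 \cong \Z^d$.
\end{lem}

\begin{proof}
  Let $\lambda \neq \mu$ be roots, and suppose that
  $e^{m\lambda} = e^{m\mu}$ on $\Gamma$ for some integer $m \geq 1$.
  This is a polynomial identity in the entries of $\Ad$, so it holds on
  all of~$G$. As $G$ is connected, it forces $\lambda = \mu$, a
  contradiction. Hence the kernel of the character $e^{\lambda-\mu}$ of
  $\Gamma/\Gamma_0 \cong \Z^d$ has infinite index, and so lies in a
  hyperplane of~$\R^d$.

  It remains to find a basis of $\Z^d$ avoiding finitely many
  hyperplanes. Choose a primitive vector $v_1$ outside them and
  complete it to a basis $v_1,\ldots,v_d$. Then
  $v_1, v_2 + nv_1, \ldots, v_d + nv_1$ will do for large~$n$.
\end{proof}

%%%%%

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B} and of
  Corollary~\ref{cor:C}} \label{sec:proofs}

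Fix $\gamma_1,\ldots,\gamma_d$ as in Lemma~\ref{lem:basis}. The groups
$\Gamma_k = \langle \Gamma_0,\gamma_1,\ldots,\gamma_k \rangle$ are
normal in $\Gamma$, and $\Gamma_d = \Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Since $\Aut(G)$ permutes $R$, the set $R_\phi$ is constant on orbits.
  Conversely, suppose that $R_\phi = R_\psi$. By
  Corollary~\ref{cor:permute} and Lemma~\ref{lem:log} we may put
  $$
  X_k = \log \phi(\gamma_k), \qquad Y_k = \log \psi(\gamma_k)
  \qquad (1 \leq k \leq d).
  $$
  As $\phi(\Gamma)$ is cocompact and $\phi(\Gamma_0) \subseteq G'$, the
  $d$ vectors $X_k$ span $\fg$ modulo $\fg'$. So they give a basis of
  $\fg/\fg'$, and likewise for the~$Y_k$. Let $G_k$ be the connected
  normal subgroup of $G$ with Lie algebra
  $$
  \fg_k = \fg' \oplus \R X_1 \oplus \cdots \oplus \R X_k .
  $$
  It is simply connected and contains $\phi(\Gamma_k)$. We construct
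  homomorphisms $\Phi_k \colon G_k \to G$, each extending the previous
  one, such that $\Phi_k \circ \phi = \psi$ on~$\Gamma_k$. To begin,
  let $\Phi_0 = \alpha_\psi \circ \alpha_\phi^{-1} \in \Aut(G')$.

  Suppose that $\Phi_{k-1}$ is given, and let $L$ be its differential.
  Put $a = \phi(\gamma_k)$ and $b = \psi(\gamma_k)$. The two
  homomorphisms
  $$
  G_{k-1} \to G, \qquad x \mapsto \Phi_{k-1}(axa^{-1})
  \quad \text{and} \quad x \mapsto b \, \Phi_{k-1}(x) \, b^{-1},
  $$
  agree on $\phi(\Gamma_{k-1})$, because $\gamma_k$ normalises
  $\Gamma_{k-1}$. Both preserve $G'$, in which $\phi(\Gamma_0)$ is a
  lattice, so they agree on $G'$ by (M2). For $1 \leq j<k$, both
  differentials send $X_j$ to a logarithm of the generic element
  $b \, \psi(\gamma_j) \, b^{-1}$, so they agree on $X_j$ by
  Lemma~\ref{lem:log}. Thus the differentials coincide:
  $$
  L \circ e^{\ad X_k} = e^{\ad Y_k} \circ L
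  \quad \text{on } \fg_{k-1}.
  $$
  By \eqref{equ:spec} and $R_\phi = R_\psi$, the operators $\ad X_k$
  and $\ad Y_k$ on $\fg$ have the same set of eigenvalues. The
  exponential function is injective on this set, since $a$ is generic.
  Lemma~\ref{lem:linear} now gives
  $$
  L[X_k,Z] = [Y_k,LZ] \quad \text{for all } Z \in \fg_{k-1}.
  $$
  Hence $X_k \mapsto Y_k$ extends $L$ to a Lie algebra homomorphism
  $\fg_k \to \fg$. The corresponding homomorphism
  $\Phi_k \colon G_k \to G$ extends $\Phi_{k-1}$ and sends $a$ to $b$,
  so $\Phi_k \circ \phi = \psi$ on~$\Gamma_k$.

  Finally, the differential of $\Phi_d \colon G \to G$ maps $\fg'$ onto
  itself and each $X_k$ to $Y_k$, so it is bijective. Therefore
  $\Phi_d \in \Aut(G)$ and $\Phi_d \circ \phi = \psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  The characters $e^\lambda \vert_\Gamma$, $\lambda \in R$, are
  distinct, as $\gamma_1$ is generic. By Corollary~\ref{cor:permute},
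  each $\phi \in \cX(\Gamma,G)$ thus determines a permutation
  $\sigma_\phi$ of $R$, fixing $0$, such that
  $$
  e^{\lambda \circ \phi} = e^{\sigma_\phi(\lambda)} \vert_\Gamma
  \quad \text{for all } \lambda \in R.
  $$
  Suppose that $\sigma_\phi = \sigma_\psi$. For each
  $\gamma \in \Gamma$, the element $\phi(\gamma)^{-1}\psi(\gamma)$ then
  satisfies the hypothesis of Lemma~\ref{lem:uc}. Hence
  $\lambda \circ \phi = \lambda \circ \psi$ for all $\lambda \in R$,
  and by Theorem~\ref{thm:B} the embeddings $\phi$ and $\psi$ lie in
  the same orbit. As there are $r!$ permutations of $R$ fixing $0$,
  there are at most $r!$ orbits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
  Consider the continuous map which sends $\phi \in \cX(\Gamma,G)$ to
  the tuple of all numbers $\lambda(\phi(\gamma_k))$, where
  $\lambda \in R$ and $1 \leq k \leq d$. By
  Corollary~\ref{cor:permute}, all entries lie in a fixed finite union
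  of cosets of $2\pi i \Z$. So the fibres of the map are open and at
  most countable in number. The tuple determines $R_\phi$, because each
  $\lambda \circ \phi$ vanishes on~$\Gamma_0$. By Theorem~\ref{thm:B},
  every $\Aut(G)$-orbit is therefore a union of fibres, and both claims
  follow.
\end{proof}

\end{document}
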